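\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Avg}{\mathcal{A}}
\newcommand{\Junta}{\mathcal{J}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\inr}[2]{\langle #1,#2\rangle}

\title{Optimal non-adaptive robust testing of low-dimensional functions}
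\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $g:\R^n\to\{-1,1\}$ is a linear $k$-junta if it depends only on the projection of its input to some $k$-dimensional subspace. Working over Gaussian space, De, Mossel and Neeman gave a non-adaptive algorithm that decides which of the following holds:
\begin{enumerate}
\item $f$ is within distance $c$ of a linear $k$-junta with surface area at most $s$;
\item $f$ has distance at least $c+\eps$ from every such function.
\end{enumerate}
It makes $k^{\poly(s/\eps)}$ queries, and the exponent in their analysis has order $s^2/\eps^2$.

We reduce the exponent to $O(s/\eps)$ and prove a matching lower bound. For all $s\ge1$ and all small $\eps$, the non-adaptive query complexity is $k^{\Theta(s/\eps)}$ once $k$ is large enough in terms of $s$ and $\eps$. For each fixed small $\eps$, it is $\binom{k+s}{k}^{\Theta(1)}$, uniformly over all $s\geq 1$ and all $k$ above an absolute constant. The upper bounds are independent of $n$ and do not relax $k$ or $s$.
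\end{abstract}

\section{Introduction}

A function on $\{-1,1\}^n$ is a \emph{$k$-junta} if some $k$ coordinates determine its value. Two extensions of junta testing concern us here. In \emph{tolerant testing}, the algorithm has to approximate the distance from its input to the class. In the testing of \emph{linear juntas}, the domain is $\R^n$ and arbitrary directions replace the coordinates. De, Mossel and Neeman~\cite{DMN21} showed that linear juntas can be tolerantly tested with a number of queries independent of $n$. We determine how many queries a non-adaptive tester needs.

\subsection{Tolerant Junta Testing}

The following notion is due to Parnas, Ron and Rubinfeld~\cite{PRR}.

\begin{definition}
Let $0\le c_\ell<c_u<1/2$. A $(c_u,c_\ell)$-tolerant tester for a class $\mathcal C$ has oracle access to $f$. With probability at least $2/3$, it accepts if some $g\in\mathcal C$ has $\Pr[f\ne g]\le c_\ell$, and rejects if every $g\in\mathcal C$ has $\Pr[f\ne g]\ge c_u$. It is \emph{non-adaptive} if it chooses all its queries before seeing any answer.
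\end{definition}

Consider $k$-juntas on the cube and a constant gap $c_u-c_\ell$. The first dimension-free tester for arbitrary thresholds used $2^k\poly(k)$ queries~\cite{DMN19b}. Building on~\cite{PRW}, Chen, De, Li, Nadimpalli and Servedio~\cite{CDLNS} proved that non-adaptive testers need $2^{\Omega(\sqrt k)}$ queries, and Nadimpalli and Patel~\cite{NP} gave a non-adaptive tester with $2^{\tilde O(\sqrt k)}$ queries. Adaptive testers are less well understood; see~\cite{ITW,CPS}.

\subsection{Linear Junta Testing}

From now on, $\R^n$ carries the standard Gaussian measure $\gamma$, and ``Boolean'' means $\{-1,1\}$-valued. A function is a \emph{linear $k$-junta} if it depends only on the projection of its input to a $k$-dimensional subspace. The \emph{surface area} of a Boolean function $g$ is
\[
\Gamma(g)=\liminf_{\delta\to0}\gamma(A_\delta\setminus A)/\delta ,
\]
where $A=g^{-1}(1)$ and $A_\delta$ is its $\delta$-neighborhood. Testing of linear juntas was introduced in~\cite{DMN19a}, where it is also shown that some bound on the surface area is necessary.

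Let $\Q(k,s,\eps)$ be the least $q$ such that, for every $n\ge k$ and all thresholds with $c_u-c_\ell=\eps$, the class of Boolean linear $k$-juntas with $\Gamma\le s$ has a non-adaptive $q$-query tolerant tester. The main theorem of~\cite{DMN21} is that $\Q(k,s,\eps)\le k^{\poly(s/\eps)}$. Its proof searches a net of polynomials of degree about $s^2/\eps^2$, and this degree is the exponent of $k$. We know of no later improvement, and the bound is still used in this form~\cite{Nad}.

\subsection{Our Results: The cost of non-adaptive tolerant testing}

Throughout, $s\ge1$ and $0<\eps\le1/10$. We write $\B(k,x)=\binom{k+\lceil x\rceil}{k}$. Our first theorem identifies the exponent of $k$.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C,\eps_0>0$ such that, for all $s\ge1$, $\eps\le\eps_0$ and $k\ge k_1(s,\eps)$,
\[
k^{cs/\eps}\le\Q(k,s,\eps)\le k^{Cs/\eps}.
\]
\end{theorem}

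The threshold $k_1(s,\eps)$ comes from a compactness argument. The next theorem is explicit and holds for every $k$. Here $\tilde O$ hides powers of $\log(1/\eps)$ only.

\begin{theorem}\label{thm:explicit}
For all $k,s\ge1$ we have $\Q(k,s,\eps)\le\B(k,s)^{\poly(1/\eps)}$. If $s\ge C\eps^{-4}$ for a suitable absolute constant $C$, then
\[
\Q(k,s,\eps)\le\B(k,s)^{\tilde O(1/\eps)}\,(k+1)^{\tilde O(\eps^{-4})}\le(k+1)^{\tilde O(s/\eps)}.
\]
\end{theorem}

The lower bound is explicit in all three parameters.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\eps_0,k_0>0$ such that $\Q(k,s,\eps)\ge\B(k,s/\eps)^c$ for all $k\ge k_0$, $s\ge1$ and $\eps\le\eps_0$. This holds already in dimension $n=2k-1$.
\end{theorem}

\begin{corollary}
Fix $\eps\le\eps_0$. Then $\Q(k,s,\eps)=\B(k,s)^{\Theta(1)}$, uniformly over $k\ge k_0$ and $s\ge1$.
\end{corollary}

It is suggested in~\cite{DMN21} that a polynomial dependence on $s$ should be attainable. Theorem~\ref{thm:lower} rules this out for non-adaptive testers as soon as $k$ grows.

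Two questions remain open. First, our lower bound does not apply to adaptive testers. Second, we do not prove the uniform upper bound $\B(k,s/\eps)^{O(1)}$. In particular, when $s<C\eps^{-4}$ and $k<k_1(s,\eps)$ we do not improve the dependence on $\eps$ in~\cite{DMN21}. We make no claims about running time.

\subsection{Techniques}

As in~\cite{DMN21}, gradients of a smoothed version $F$ of $f$ reduce the problem to a net of candidate subspaces $E$. The exponent $s^2/\eps^2$ is the price of \emph{learning} the average $\Avg_EF$ of $F$ over $E^\perp$. We estimate the best correlation on $E$ without learning this function. The queries must serve all candidates at once, so they cannot depend on $E$.

\paragraph{The explicit tester.} Noise which is slightly stronger on $E^\perp$ than on $E$ can be simulated by reweighting isotropic noise. A Chebyshev polynomial of degree about $s/\eps$ extrapolates from such noise to $\Avg_EF$. We then relax the surface area constraint to a penalty on total variation and show that the penalized problem is local. It suffices to solve it on random patches of scale $1/(\eps s)$, and on these $\Avg_EF$ has degree $\poly(1/\eps)$, whatever $s$ is.

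\paragraph{The sharp exponent.} This tester loses logarithms, because Chebyshev extrapolation is controlled only in $L^2$. It also needs $s$ to be large, because the relaxation is not tight otherwise. To remove both defects, we write $F$, in the limit $k\to\infty$, as a function of independent Gaussian polynomials. We show that these polynomials can be recovered from random restrictions of $F$. We then extrapolate each of them separately, which preserves both Booleanity and surface area.

\paragraph{The lower bound.} We round a Gaussian random field that oscillates at different rates along a hidden subspace and along its complement. In the two cases, the rate along the complement is drawn from distributions whose first $\Omega(s/\eps)$ moments agree. Only one of the two has an atom at zero.

\paragraph{Related work:} Chebyshev extrapolation, finite differences of the noise operator and the sharing of samples among candidate juntas were used on the cube by Nadimpalli and Patel~\cite{NP}, following the approximate inclusion-exclusion of Linial and Nisan~\cite{LN}. Lemma~\ref{lem:pointwise} is a Gaussian relative of their local estimators. Hiding a random split of the variables is the idea behind the lower bounds of~\cite{PRW,CDLNS}, and our moment matching is the dual form of the Nisan--Szegedy bound for OR~\cite{NS}. The decomposition into nearly Gaussian polynomials is due to De and Servedio~\cite{DS}; limiting versions appear in Herry, Malicet and Poly~\cite{HMP} and Jones~\cite{Jones}. Thresholding a smoothed function to control surface area is used in~\cite{Neeman}. Gradient-based dimension reduction is applied to agnostic learning in~\cite{DKKTZ}.

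\section{Preliminaries}

Norms and inner products of functions refer to $\gamma$, and $|x|$ is the Euclidean norm. For a subspace $E$, let $\Pi_E$ be the orthogonal projection and $\Junta_E$ the set of functions of $\Pi_Ex$. The operator $\Avg_Ef(x)=\E_zf(\Pi_Ex+\Pi_{E^\perp}z)$ is the orthogonal projection onto $\Junta_E$. We identify $\Junta_E$ with the functions on $E$.

We use standard Hermite analysis~\cite{Janson}. Let $f^{=c}$ be the component of $f$ in the space $\mathcal H_c$ of Hermite polynomials of degree $c$, and let $N$ be the operator that multiplies $\mathcal H_c$ by $c$. The noise operator $P_t=e^{-tN}$ satisfies $P_tf(x)=\E_zf(e^{-t}x+\sqrt{1-e^{-2t}}z)$. If $|f|\le1$, then $P_tf$ is $t^{-1/2}$-Lipschitz. Hypercontractivity says that $\|P_tf\|_p\le\|f\|_2$ when $e^{2t}\ge p-1$.

Given $E$, write $N=N_E+N_\perp$, where the two terms count the degree in $E$ and in $E^\perp$. Then $\Junta_E$ is the kernel of $N_\perp$. Put $P_{a,b}=e^{-aN_E-bN_\perp}$.

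For positive integers, $\B$ is symmetric, $\B(k,r+r')\le\B(k,r)\B(k,r')$, and
\begin{equation}\label{eq:binom}
\max\{2,\max(k,r)/p\}^p\le\B(k,r)\le(k+1)^r,\qquad p=\min(k,r).
\end{equation}

\subsection{Surface area and total variation}

The \emph{total variation} $\TV(u)$ is the infimum of $\liminf_j\E|\nabla u_j|$ over Lipschitz $u_j\to u$ in $L^1$. It is convex, and it equals $\E|\nabla u|$ for locally Lipschitz $u$. The following facts are standard~\cite{Pisier,Ledoux,BH,AMMP}. We take $\sgn(0)=-1$.

\begin{fact}\label{fact:tv}
\begin{enumerate}
\item $\TV(P_tu)\le\TV(u)$ and $\|u-P_tu\|_1\le2\sqrt t\,\TV(u)$.
\item If $g$ is Boolean, then $\TV(g)\le2\Gamma(g)$.
\item If $u$ is Lipschitz, then $\int_\R\Gamma(\sgn(u-\theta))\,d\theta\le\TV(u)$.
\item The coarea formula $\frac12\int_\R\TV(\sgn(u-\theta))\,d\theta=\TV(u)$ holds, also after restriction to an open set. Gluing two $[-1,1]$-valued functions along a hyperplane adds at most $2/\sqrt{2\pi}<1$ to the sum of their variations on the two sides.
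\end{enumerate}
\end{fact}

For a $k$-dimensional subspace $E$, define
\[
\rho_E(f)=\sup\{\inr fg:\ g\in\Junta_E\text{ Boolean},\ \Gamma(g)\le s\},\qquad \rho(f)=\sup_E\rho_E(f).
\]
Then $\rho_E(f)=\rho_E(\Avg_Ef)$, and $\rho_E$ is $1$-Lipschitz in $L^1$. A Boolean $f$ has distance $(1-\rho(f))/2$ from the class we are testing. For the upper bounds it therefore suffices to estimate $\rho(f)$ to within $O(\eps)$ and then rescale $\eps$. We fix the notation
\[
L=s/\eps,\qquad t=L^{-2},\qquad F=P_tf .
\]
The function $F$ is $L$-Lipschitz, and $|\rho_E(f)-\rho_E(F)|\le4\eps$ by Fact~\ref{fact:tv}.

The next lemma lets us keep the bound $s$ exactly.

\begin{lemma}\label{lem:round}
For all $s,L',\delta>0$ there is $\eta>0$, independent of the dimension, with the following property. Let $u,h:E\to[-1,1]$, where $h$ is $L'$-Lipschitz, $\TV(u)\le2s+\eta$ and $\E[1-|u|]\le\eta$. Then $\rho_E(h)\ge\inr uh-\delta$.
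\end{lemma}

\begin{proof}
Replace $u$ by $P_{t'}u$ for a tiny $t'$, so that $u$ is Lipschitz and $\E[1-|u|]\le2\eta$. Let $\sigma$ be small, put $\bar\sigma=\sqrt{1-\sigma^2}$, and for Gaussian $z$ let $u_z(x)=u(\bar\sigma x+\sigma z)$. We need three properties of $u_z$.

First, $\E_z\TV(u_z)=\bar\sigma\TV(u)$. So $\TV(u_z)\le\sqrt{\bar\sigma}(2s+\eta)$ with probability at least $1-\sqrt{\bar\sigma}\ge\sigma^2/4$.

Second, $\E_x[1-|u_z|]\le\sqrt\eta$ except with probability $2\sqrt\eta$.

Third, the mean of $\inr{u_z}h$ is within $\sigma L'$ of $\inr uh$. Shifting $z$ by $v$ is the same as shifting $h$ and the Gaussian density by $\sigma v/\bar\sigma$, so $z\mapsto\inr{u_z}h$ is $(L'+1)\sigma/\bar\sigma$-Lipschitz. By Gaussian concentration, for small $\sigma$ we have $\inr{u_z}h\ge\inr uh-\delta/2$ except with probability $\sigma^4$.

Fix such a $\sigma$, and then take $\eta$ small enough that some $z$ has all three properties. Let $\kappa=\eta^{1/4}$. By Fact~\ref{fact:tv}(3), there is $|\theta|<1-\kappa$ for which $g=\sgn(u_z-\theta)$ has
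\[
\Gamma(g)\le\frac{\sqrt{\bar\sigma}(2s+\eta)}{2(1-\kappa)}\le s,
\]
provided $\eta$ is small. Pointwise $|g-u_z|\le2(1-|u_z|)/\kappa$, so $\|g-u_z\|_1\le2\eta^{1/4}\le\delta/2$.
\end{proof}

Approximating a bounded function by Lipschitz ones and letting $\delta\to0$, we see that the condition $\Gamma(g)\le s$ in the definition of $\rho_E$ may be replaced by $\TV(g)\le2s$. We use this freely.

\subsection{Algorithmic ingredients}

\begin{lemma}\label{lem:reweight}
Let $\dim E=k$ and $0<a\le b$. For independent Gaussians $x,z$, put $y=e^{-b}x+\sqrt{1-e^{-2b}}z$. There is a weight $\omega$, a function of $\Pi_Ex$ and $\Pi_Ez$, such that $\E[\omega\phi(y)\mid x]=P_{a,b}\phi(x)$ for all bounded $\phi$. It satisfies $\E\omega^2\le(b/a)^k$. If $b/a\le1+\beta$ with $\beta\le1$, then also $\E\omega^2\le e^{2k\beta^2}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the density of an $e^{-a}$-correlated Gaussian pair on $E$ with respect to an $e^{-b}$-correlated pair, evaluated at $(\Pi_Ex,\Pi_Ey)$. The identity is immediate.

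The sum and difference of a pair are independent, and a one-dimensional Gaussian likelihood ratio with variance ratio $v$ has second moment $(1-(1-v)^2)^{-1/2}$. Here $|1-v|=(e^{-a}-e^{-b})/(1\pm e^{-b})\le1-a/b$. Hence $\E\omega^2\le(1-(1-a/b)^2)^{-k}$, which implies both bounds.
\end{proof}

\section{Projection on low-dimensional space and reduction to one subspace}

\begin{definition}
A \emph{$q$-query subspace estimator} draws at most $q$ independent Gaussians $z_i\in\R^n$ and queries $f$ at no more than $q$ linear combinations of them. The coefficients do not depend on $f$, $n$ or $E$. It is then given the coordinates of the vectors $\Pi_Ez_i$ in an orthonormal basis of a $k$-dimensional subspace $E$. For every $n$, $f$, $E$ and basis, it must output $\rho_E(F)\pm O(\eps)$ with probability at least $2/3$.
\end{definition}

\begin{theorem}\label{thm:reduction}
Given a $q$-query subspace estimator, one can estimate $\rho(f)$ to within $O(\eps)$, with probability $2/3$, using $(qkL)^{O(1)}$ non-adaptive queries.
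\end{theorem}

The proof follows the gradient-based projection of~\cite{DMN21}. We add auxiliary coordinates, which make the simulation exact up to statistical distance. The first half of the proof of the next lemma is from~\cite{DMN21}.

\begin{lemma}\label{lem:subspace}
Let $U\subseteq U^+$ be subspaces with $\dim U^+\ge\dim U+k$. Suppose that $\E\inr v{\nabla F}^2\le\eps^2/k$ for every unit vector $v\perp U$. Then $\rho(F)\le\sup_{E\subseteq U^+}\rho_E(F)+2\eps$.
\end{lemma}

\begin{proof}
Let $g\in\Junta_E$ be Boolean, with $\dim E=k$. The Poincar\'e inequality, applied in the at most $k$ directions of $U+E$ orthogonal to $U$, gives
\[
|\inr F{g-\Avg_Ug}|=|\inr{\Avg_{U+E}F-\Avg_UF}g|\le\eps .
\]
Choose an orthogonal map $R$ that fixes $U$ pointwise and sends $U+E$ into $U^+$. Then $g'=g\circ R^{-1}$ has the same surface area as $g$, and $\Avg_Ug'=\Avg_Ug$. The displayed bound holds for both $g$ and $g'$.
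\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\mu=\eps^2/(2k)$, $M=\lceil100L^4/\mu^2\rceil$ and $m=M+k$. If $n<m$, put $V=\R^n$ and use only Step 2.

\emph{Step 1: the subspace $V$.} Draw Gaussians $x_1,\dots,x_M$. Let $b_i=\nabla F(x_i)$ for $i\le M$ and $b_i=0$ for $M<i\le m$. By Chebyshev's inequality, with probability $0.99$,
\begin{equation}\label{eq:cov}
\Big\|\frac1M\sum_ib_ib_i^T-\E[\nabla F\,\nabla F^T]\Big\|_F\le\mu .
\end{equation}
Regard $f$ as a function on $\R^{n+m}$ that ignores the last $m$ coordinates, and let $\rho^+$ denote $\rho$ computed in this larger space. Lemma~\ref{lem:subspace} with $U=\mathrm{span}(b_i)$ and $U^+=\R^n$ shows that $\rho(F)\le\rho^+(F)\le\rho(F)+2\eps$.

Let $V$ be the span of the vectors $(b_i,\sqrt\mu e_i)$, $i\le m$, and $U$ the span of the first $M$ of them. A unit vector $(v',v'')\perp U$ has $\sum_i\inr{b_i}{v'}^2\le\mu$. By~\eqref{eq:cov}, Lemma~\ref{lem:subspace} applies to $U\subseteq V$. Therefore $\sup_{E\subseteq V}\rho_E(F)=\rho(F)\pm2\eps$.

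\emph{Step 2: the search.} Suppose we know the coordinates in $V$ of every Gaussian drawn by the estimator. For an orthogonal map $R$ of $V$,
\[
|\rho_{RE}(F)-\rho_E(F)|\le\|F\circ R-F\|_1\le L\|R-I\|_F .
\]
So it suffices to maximize over a net of $(mL/\eps)^{O(m^2)}$ subspaces. Make the estimator's queries $O(m^2\log(mL/\eps))$ times independently. For each $E$ in the net, take the median of the resulting estimates. With probability $0.99$, all the medians are accurate. Output the largest.

\emph{Step 3: the coordinates.} Let $B$ be the matrix with columns $b_i$, and let $G=B^TB$. A Gaussian $(y,\xi)\in\R^{n+m}$ has orthonormal coordinates
\begin{equation}\label{eq:coords}
(G+\mu I)^{-1/2}(B^Ty+\sqrt\mu\,\xi)
\end{equation}
in $V$. Put $\phi_i(y)=f(e^{-t}x_i+\sqrt{1-e^{-2t}}y)$. Integration by parts gives $\phi_i^{=1}(y)=\sqrt{e^{2t}-1}\,\inr{b_i}y$. Moreover,
\[
\big\|\delta^{-1}(P_{\ln(1/\delta)}\phi_i-\E\phi_i)-\phi_i^{=1}\big\|_2\le\delta ,
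\]
and both terms in the parentheses can be estimated by sampling. So for Gaussian $y$ we can estimate $B^Ty$, with mean square error $\delta^2$, from $\poly(m,L,1/\delta)$ non-adaptive queries. Since $G=\E[(B^Ty)(B^Ty)^T]$, fresh samples of the same kind give a positive semidefinite estimate of $G$ with error $\delta$.

Substitute these estimates in~\eqref{eq:coords}, and condition on everything except the vectors $\xi$. The answers to the queries do not depend on these vectors. The true and the computed coordinates are both Gaussian. With probability $0.99$, all their means and covariances differ by at most $\delta\cdot\poly(q,m,L)$, and the true covariance is at least $\mu(ML^2+\mu)^{-1}I$. For $\delta=1/\poly(q,m,L)$, the two joint distributions are thus within statistical distance $0.01$. So we may run Step 2 on the computed coordinates.
\end{proof}

\section{Roadmap for proving Theorems~\ref{thm:sharp} and~\ref{thm:explicit}}

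It remains to construct subspace estimators. Let $l=\lceil\ln(1/\eps)\rceil$.

\begin{proposition}\label{prop:explicit}
There is a subspace estimator with $q\le\B(k,s)^{O(l^{3/2}/\eps)}(k+1)^{O(D)}$, where $D=l\eps^{-4}$ if $s\ge\eps^{-4}$ and $D=l\eps^{-10}$ otherwise.
\end{proposition}

\begin{proposition}\label{prop:sharp}
For $k$ large enough in terms of $s$ and $\eps$, there is a subspace estimator with $q\le C(s,\eps)\,k^{2\lceil s/\eps\rceil}$.
\end{proposition}

By Theorem~\ref{thm:reduction}, Proposition~\ref{prop:explicit} gives Theorem~\ref{thm:explicit}, because $kL\le\B(k,s)^{O(l)}$. Likewise, Proposition~\ref{prop:sharp} gives the upper bound in Theorem~\ref{thm:sharp}. The lower bound in Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:lower} and~\eqref{eq:binom} when $k\ge\lceil s/\eps\rceil^2$.

\section{Proof of Proposition~\ref{prop:explicit}}

Let $h=\Avg_EF$. In this section, queries and estimates are in the model of a subspace estimator.

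\subsection{Evaluating the average}

\begin{lemma}\label{lem:pointwise}
Given a Gaussian point $x$, one can compute $Y\in[-1,1]$ with $\E(Y-h(x))^2=O(\eps^2)$ using $\B(k,s)^{O(l^{3/2}/\eps)}$ queries.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt{l/t}\,\rceil$, $p=\min(k,r)$ and $\beta=\sqrt{p/k}$. Let $K\ge8$ be an absolute constant, chosen below. Put
\[
y_j=\beta^{-1}\big(1-e^{-\beta j/(Kp^2)}\big).
\]
Then $y_0=0$, and $1/(2Kp^2)\le y_j\le j/(Kp^2)$ for $j\ge1$.

A rescaled Chebyshev polynomial $T$ of degree $R=O(pl)$, with $R\ge8l$, has $T(0)=1$ and $|T|\le\eps$ on $[1/(2Kp^2),1]$. As $|T|\le1$ on $[1/2,1]$, the absolute values of its coefficients sum to at most $C_0^R$, where $C_0$ does not depend on $K$. Next, define
\[
\phi(c)=\Pr\big[\mathrm{Bin}(R,e^{-c/(4r^2)})\ge R/2\big].
\]
Hoeffding's inequality gives $\phi(c)\ge1-\eps$ for $c\le r^2$, and always $\phi(c)\le2^Re^{-cR/(8r^2)}$.

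Let $\mathcal T$ be the operator that multiplies the component with $N=c$ and $N_\perp=j$ by $e^{-tc}\phi(c)T(y_j)$. We claim that $\|\mathcal T-\Avg_EP_t\|\le\eps$ on $L^2$.
\begin{itemize}
\item If $j=0$, the error is $e^{-tc}(1-\phi(c))\le\eps$, since $e^{-tr^2}\le\eps$.
\item If $j\ge1$ and $y_j\le1$, then $|T(y_j)|\le\eps$.
\item If $y_j>1$, then $\beta<1$ and so $p=r$. Write $j=uKr^2$, so that $u\ge y_j>1$. Since $c\ge j$, the multiplier has absolute value at most $(2C_0ue^{-Ku/8})^R$. For large $K$ this is at most $e^{-R}\le\eps$.
\end{itemize}

Expanding $\phi$ and $T$ writes $\mathcal T$ as a combination of $O(R^2)$ operators $P_{a,b}$. The absolute values of the coefficients sum to at most $(6C_0/\beta)^R$. In every term, $a\ge R/(8r^2)$ and $0\le b-a\le R\beta/(Kp^2)$, so $b/a\le1+\beta r^2/p^2$.

Estimate each term using Lemma~\ref{lem:reweight}. The weights have second moment at most $e^{2r}$ if $k>r$, and at most $(2r^2/k^2)^k$ if $k\le r$. By~\eqref{eq:binom}, these moments, the coefficient sum and $1/\eps$ are all at most $\B(k,r)^{O(l)}$. So this many samples estimate $\mathcal Tf(x)$ with mean square error $\eps^2$. Let $Y$ be the estimate truncated to $[-1,1]$. Finally, $\B(k,r)\le\B(k,s)^{O(\sqrt l/\eps)}$.
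\end{proof}

\subsection{Relaxing and localizing the surface area constraint}

For a function $v$ on $E$ and $\lambda\ge0$, let
\[
\Lambda_\lambda(v)=\sup\{\inr uv-\lambda\TV(u):\ u:E\to[-1,1]\}.
\]
This is $1$-Lipschitz in $L^1$. Let $\mathcal G$ be the set of integer multiples of $\eps/s$ in $[0,1/s]$.

\begin{lemma}\label{lem:relax}
If $s\ge\eps^{-4}$, then $\rho_E(h)=\min_{\lambda\in\mathcal G}(\Lambda_\lambda(h)+2s\lambda)\pm O(\eps)$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\sup\{\inr uh:|u|\le1,\ \TV(u)\le x\}$. This function is concave and nondecreasing, with values in $[0,1]$. So it has a supergradient $\lambda^*\in[0,1/(2s)]$ at $2s$. Thus $\Psi(2s)\le\Lambda_\lambda(h)+2s\lambda$ for all $\lambda\ge0$, with equality at $\lambda^*$. Rounding $\lambda^*$ up into $\mathcal G$ costs at most $2\eps$.

Clearly $\rho_E(h)\le\Psi(2s)$. For the converse, take $u$ with $|u|\le1$ and $\TV(u)\le2s$. At a cost of $O(\eps)$ in correlation, we may assume that $u$ is Lipschitz and $\TV(u)\le2s(1-\eps)$. Cut $E$ into $M=\lceil2\eps^{-2}\ln(4/\eps)\rceil\le\eps s$ parallel slabs of equal measure. On the $i$th slab put $g=\sgn(u-\theta_i)$, where the $\theta_i$ are independent and uniform in $[-1,1]$.

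By Fact~\ref{fact:tv}(4), $\E_\theta\TV(g)\le\TV(u)+M\le2s-\eps s$. Hence $\TV(g)\le2s$ with probability at least $\eps/2$. Also $\E_\theta g=u$, so Hoeffding's inequality gives $\inr gh\ge\inr uh-\eps$ except with probability $e^{-M\eps^2/2}\le\eps/4$. Some $g$ has both properties.
\end{proof}

For $0<\tau\le1$, write $\bar\tau=\sqrt{1-\tau^2}$ and $v_z(w)=v(\bar\tau z+\tau w)$. Below, $z$ is Gaussian.

\begin{lemma}\label{lem:local}
$\Lambda_\lambda(h)\le\E_z\Lambda_{\lambda/\tau}(h_z)\le\Lambda_\lambda(h)+\lambda/\tau$.
\end{lemma}

\begin{proof}
For Lipschitz $u$ we have $\E_z\inr{u_z}{h_z}=\inr uh$ and $\E_z\TV(u_z)=\tau\TV(u)$. This proves the first inequality.

For the second, choose an optimizer $u^z$ of $\Lambda_{\lambda/\tau}(h_z)$ for each $z$. By separability, at an arbitrarily small loss on average, we may choose these measurably from a finite family of Lipschitz functions. Let $x=\bar\tau z+\tau w$ and $u(x)=\E[u^z(w)\mid x]$. Then $|u|\le1$ and $\inr uh=\E_z\inr{u^z}{h_z}$.

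Given $x$, the law of $z$ is $\mathcal N(\bar\tau x,\tau^2I)$, and $w=(x-\bar\tau z)/\tau$. Differentiating gives
\[
\nabla u(x)=\tau^{-1}\E[\nabla u^z(w)\mid x]+\bar\tau\tau^{-2}\E[u^z(w)(z-\bar\tau x)\mid x].
\]
The second term has inner product at most $1/\tau$ with every unit vector. Therefore $\TV(u)\le\tau^{-1}\E_z\TV(u^z)+1/\tau$, and the claim follows.
\end{proof}

\subsection{Proof of the proposition}

Let $\tau=1/(\eps s)$ if $s\ge\eps^{-4}$, and $\tau=1$ otherwise. The squared norm of $h^{=c}(\bar\tau z+\tau w)$ is spread over the degrees in $w$ according to $\mathrm{Bin}(c,\tau^2)$. Hence
\[
\E_z\sum_i(1+t/\tau^2)^i\|(h_z)^{=i}\|_2^2=\sum_c(1+t)^c\|h^{=c}\|_2^2\le1 .
\]
So the expected weight of $h_z$ above some degree $d=O(l\tau^2/t)=O(D)$ is at most $\eps^2$.

Given a Gaussian $z\in\R^n$, draw $\lceil\B(k,d)/\eps^2\rceil$ Gaussians $w$, and apply Lemma~\ref{lem:pointwise} at each point $\bar\tau z+\tau w$. For each orthonormal Hermite polynomial $H$ on $E$ of degree at most $d$, take the empirical mean of $Y\cdot H(\Pi_Ew)$ as the coefficient of $H$ in a polynomial $\hat h_z$. The variances of these coefficients sum to at most $\eps^2$. By Bessel's inequality, their squared biases sum to $O(\eps^2)$ on average over $z$. Thus $\E\|\hat h_z-h_z\|_2^2=O(\eps^2)$.

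If $\tau=1$, output $\rho_E(\hat h_z)$. Otherwise, repeat for $O(l/\eps^2)$ independent $z$, and output
\[
\min_{\lambda\in\mathcal G}\big(2s\lambda+\text{the average of }\Lambda_{\lambda/\tau}(\hat h_z)\big).
\]
With probability $0.9$, the average of $\|\hat h_z-h_z\|_1$ is $O(\eps)$. With probability $0.9$, the average of $\Lambda_{\lambda/\tau}(h_z)\in[0,1]$ is within $\eps$ of its mean for all $\lambda\in\mathcal G$. Since $\lambda/\tau\le\eps$, Lemmas~\ref{lem:relax} and~\ref{lem:local} show that the output is $\rho_E(h)\pm O(\eps)$. The query bound follows from $\B(k,d)\le(k+1)^d$. \qed

\section{Proof of Proposition~\ref{prop:sharp}}

Fix $s$ and $\eps$, and let $r=\lceil s/\eps\rceil$. We define a countable family of statistics, each of which can be estimated with $O(k^{2r})$ queries. We then show that finitely many of them determine $\rho_E(F)$ up to $O(\eps)$.

\subsection{The statistics}

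For $u\in\mathcal H_a$ and $v\in\mathcal H_c$, the \emph{Wick product} is $u\diamond v=(uv)^{=a+c}$. It is commutative and associative.

For each nonempty finite word $\pi$ of positive integers, draw an independent Gaussian \emph{anchor} $z_\pi$. Define $F_\emptyset=F$ and $F_{\pi j}(x)=F_\pi((x+z_{\pi j})/\sqrt2)$. For $c\ge1$, let $\Xi_{\pi,c}(z)\in\mathcal H_c$ be the degree-$c$ part of $x\mapsto F_\pi((x+z)/\sqrt2)$. It has norm at most $1$, and $F_{\pi j}^{=c}=\Xi_{\pi,c}(z_{\pi j})$.

Call the anchors \emph{good} if, for all $\pi$, all $c\geq 1$ and every power of two $M$,
\begin{equation}\label{eq:good}
\Big\|\frac1M\sum_{j\le M}F_{\pi j}^{=c}\otimes F_{\pi j}^{=c}-\E_z\,\Xi_{\pi,c}(z)\otimes\Xi_{\pi,c}(z)\Big\|_{\rm HS}\le C_{\pi,c}M^{-1/4}.
\end{equation}
The expected square of the left side is at most $1/M$. We can therefore fix universal constants $C_{\pi,c}$ so that the anchors are good with probability $0.99$. An \emph{instance} consists of $n$, $f$, $E$ and good anchors.

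A \emph{monomial} is an expression $F_{\pi_1}^{=c_1}\diamond\dots\diamond F_{\pi_j}^{=c_j}$ with all $c_i\ge1$. The \emph{statistics} are $\E F$ and the numbers $\inr m{N_\perp^i\tilde m}$, where $m,\tilde m$ are monomials and $0\le i\le2r$. Each statistic involves finitely many anchors and is bounded uniformly over instances.

\begin{lemma}\label{lem:stats}
Each statistic can be estimated to within $\delta$, with probability $1-\delta$, using $Ck^{2r}$ queries. Here $C$ depends only on the statistic, $\delta$, $s$ and $\eps$.
\end{lemma}

\begin{proof}
The case of $\E F$ is clear. Call an expression \emph{simple} if it is built from the $F_\pi$ by finitely many linear combinations, products and noise operators $P_u$. At any point, a simple expression has a bounded unbiased estimator that makes a bounded number of queries, with bounds depending only on the expression. For products, one multiplies independent estimates.

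Every monomial can be approximated in $L^2$ by simple expressions, uniformly over instances. Indeed, given $c$, $p>2$ and $\delta'$, let $e^{2u}=p-1$. By the Weierstrass theorem, there is a polynomial $w$ with $|w(e^{-j})-e^{uc}\mathbf 1_{j=c}|\le\delta'$ for all integers $j\ge0$. Hypercontractivity gives
\[
\|P_uw(P_1)\psi-\psi^{=c}\|_p\le\delta'\|\psi\|_2\qquad\text{for all }\psi .
\]
Apply this to each factor of the monomial and use H\"older's inequality. Then apply it once more, to extract the top degree of the product.

Let $\tilde m$ have degree $c$. Put $\theta=\delta'/\sqrt k$ and $\Delta=(I-e^{-\theta N_\perp})/\theta$. On $\mathcal H_c$, the operators $e^c\Delta^iP_1$ and $N_\perp^i$ differ by $O(\theta)$, with a constant depending on $c$ and $i$. On all of $L^2$ we have $\|\Delta^iP_1\|\le\sup_jj^ie^{-j}$. So the statistic is within $\delta/2$ of $e^c\inr\phi{\Delta^iP_1\tilde\phi}$, for a suitable $\delta'\le1/(2r)$ and simple $\phi,\tilde\phi$ that do not depend on $k$. Finally,
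\[
\Delta^iP_1=\theta^{-i}\sum_{j\le i}(-1)^j\binom ijP_{1,1+j\theta}.
\]
By Lemma~\ref{lem:reweight}, each term has a weight with second moment at most $e^2$. Thus $O(\theta^{-2i})=O(k^{2r})$ samples suffice.
\end{proof}

\begin{lemma}\label{lem:determine}
There are $k'$, $\delta>0$ and a finite set $\mathcal S$ of statistics with the following property. Suppose two instances have $\dim E,\dim E'\ge k'$, and their statistics in $\mathcal S$ differ by at most $\delta$. Then $|\rho_E(F)-\rho_{E'}(F')|\le5\eps$.
\end{lemma}

The two lemmas prove Proposition~\ref{prop:sharp}. The estimator approximates the statistics in $\mathcal S$ to within $\delta/2$. It then outputs the value $\rho_{E'}(F')$ of any instance with $\dim E'=k$ whose statistics are within $\delta/2$ of the estimates. The rest of this section proves Lemma~\ref{lem:determine}.

\subsection{Limits of polynomials}

Take a sequence of instances with $\dim E\to\infty$, and take all limits along a fixed free ultrafilter. Let $\bH_c$ be the ultraproduct of the spaces $\mathcal H_c$. This is the Hilbert space of $L^2$-bounded sequences, modulo those whose norm tends to zero. Let $\bH=\bigoplus_c\bH_c$ consist of finite sums. By hypercontractivity, products and Wick products pass to $\bH$ and are continuous on bounded degrees. Expectations, $N$ and $N_\perp$ also pass to $\bH$. Let $\partial_w$ be the adjoint of $u\mapsto w\diamond u$.

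For $c\ge1$, call $p\in\bH_c$ \emph{primitive} if it is orthogonal to $\bH_a\diamond\bH_{c-a}$ for all $0<a<c$. Let $\bP_c$ be the space of these elements. Parts 1 and 3 below are a limiting form of the decomposition in~\cite{DS}; see also~\cite{HMP,Jones}. We include the short proof.

\begin{lemma}\label{lem:primitive}
\begin{enumerate}
\item Wick products of primitives span a dense subspace of each $\bH_c$, $c\ge1$.
\item If $p$ is primitive, then $pv=p\diamond v+\partial_pv$ and $\partial_p(v\diamond w)=(\partial_pv)\diamond w+v\diamond\partial_pw$.
\item Orthonormal primitives $p_i\in\bP_{c_i}$ converge in law, with all moments, to independent standard Gaussians. Their Wick products are polynomials in the $p_i$. In $\bH$ we have $\inr{\nabla p_i}{\nabla p_j}=c_i\mathbf 1_{i=j}$.
\item $N_\perp$ preserves $\bP_c$. Its kernel $\bP_{c,0}$ in $\bP_c$ is infinite-dimensional and is represented by functions in $\Junta_E$. Wick products of elements of the spaces $\bP_{a,0}$ span a dense subspace of the kernel of $N_\perp$ in $\bH_c$.
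\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the definition by induction on $c$.

For part 2, identify $\mathcal H_c$ with symmetric $c$-tensors. The Wick product is then the symmetrized tensor product. So an element with tensor $U$ is primitive exactly when each flattening of $U$ into a matrix, with $i$ and $c-i$ indices and $0<i<c$, has operator norm tending to zero. By the product formula~\cite{Janson}, $pv$ is a sum of contractions of the two tensors along $i\ge0$ indices. The terms with $0<i<c$ vanish in the limit, because $\|UV\|_F\le\|U\|_{\rm op}\|V\|_F$. The terms with $i=0$ and $i=c$ are $p\diamond v$ and $\partial_pv$. Similarly, $\partial_p(v\diamond w)$ is a sum of terms in which $i$ indices of $U$ are contracted with $v$ and $c-i$ with $w$. Those with $0<i<c$ vanish, and the other two give the stated formula.

For part 3, primitivity gives $\partial_{p_i}p_j=\mathbf 1_{i=j}$. For a multi-index $\alpha$, part 2 then gives
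\[
p_i\cdot p^{\diamond\alpha}=p^{\diamond(\alpha+e_i)}+\alpha_i\,p^{\diamond(\alpha-e_i)} .
\]
This is the Hermite recursion, so $p^{\diamond\alpha}$ is the monic Hermite polynomial of index $\alpha$ evaluated at $p$. It has mean zero for $\alpha\ne0$, and hence $p$ has Gaussian moments. For the gradients, substitute $p_ip_j=p_i\diamond p_j+\mathbf 1_{i=j}$ into the identity $2\inr{\nabla u}{\nabla v}=uNv+vNu-N(uv)$.

For part 4, $N_\perp$ is self-adjoint and is a derivation of $\diamond$. So it preserves the span of the products $\bH_a\diamond\bH_{c-a}$, and hence preserves $\bP_c$. Its spectrum there lies in $\{0,\dots,c\}$. Eigenvalues add under $\diamond$, so the density statement follows from part 1. Applying $\Avg_E$ gives representatives in $\Junta_E$. Finally, take the normalized sum of the degree-$c$ Hermite polynomials of the coordinates in a growing set of coordinates of $E$. This is primitive, and disjoint sets give orthogonal elements.
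\end{proof}

We now show that the anchors reveal the primitives on which $F$ depends. Let $\bG_0=\R$, let $\bG_c\subseteq\bH_c$ be the closed span of the monomials of degree $c$, and let $\bG=\bigoplus_c\bG_c$. For $c\ge1$, let $\bQ_c$ consist of the elements of $\bG_c$ that are orthogonal to $\bG_a\diamond\bG_{c-a}$ for all $0<a<c$. By induction, Wick products of elements of the spaces $\bQ_a$ span a dense subspace of $\bG_c$.

\begin{lemma}\label{lem:recover}
$\bQ_c\subseteq\bP_c$.
\end{lemma}

\begin{proof}
Let $v\in\bH_c$ be orthogonal to $\bG_c$, with $c\ge1$. By~\eqref{eq:good}, $\lim\E_z\inr{\Xi_{\pi,c}(z)}v^2\le C_{\pi,c}M^{-1/4}\|v\|^2$ for every power of two $M$. So this limit is zero.

Let $w\in\bH_a$. The conditional expectation of $v(x)w(z)$ given $(x+z)/\sqrt2=y$ is $2^{-(a+c)/2}(v\diamond w)(y)$. Therefore
\[
2^{-(a+c)/2}\inr{\partial_wF_\pi^{=a+c}}v=\lim\E_z\big[w(z)\inr{\Xi_{\pi,c}(z)}v\big]=0 .
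\]
Thus every $\partial_w$ maps every $F_\pi^{=b}$ into $\bG$. By Lemma~\ref{lem:primitive}(2), $\bG$ is closed under $\partial_p$ for primitive $p$. Since $\partial_{w\diamond w'}=\partial_w\partial_{w'}$, Lemma~\ref{lem:primitive}(1) shows that $\bG$ is closed under every $\partial_w$.

Now take $u\in\bQ_c$, $v\in\bH_a$ and $w\in\bH_{c-a}$, with $0<a<c$. The number $\inr u{v\diamond w}=\inr{\partial_wu}v$ is unchanged when $v$ is replaced by its projection onto $\bG_a$. The same then applies to $w$. After both replacements, the number is zero by the definition of $\bQ_c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:determine}}

Suppose the lemma fails. Then there are two sequences of instances such that $\dim E,\dim E'\to\infty$, every statistic has the same limit in both, and $\rho_E(F)>\rho_{E'}(F')+5\eps$. Primes refer to the second sequence, and we omit the limit signs. Let $\eta>0$ be small.

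\paragraph{Matching $F$ with $F'$.} Sending each monomial to the same expression in the second sequence defines an isometry $\bG\to\bG'$. It preserves degrees, Wick products and the forms $\inr u{N_\perp^iv}$ for $i\le2r$. In particular, it maps $\bQ_c$ onto $\bQ_c'$.

The parts of $F$ and $F'$ above degree $d$ have norm at most $e^{-td}$. So by Lemmas~\ref{lem:primitive} and~\ref{lem:recover}, there are a polynomial $H$ and a finite orthonormal family $p=(p_j)$ of primitives in $\bigcup_c\bQ_c$, whose images $p'=(p_j')$ are also primitives, such that
\begin{equation}\label{eq:H}
\|F-H(p)\|_2\le\eta,\qquad\|F'-H(p')\|_2\le\eta .
\end{equation}

\paragraph{Describing the optimal junta.} Choose Boolean functions $g\in\Junta_E$ with $\Gamma(g)\le s$ and $\inr Fg=\rho_E(F)$ in the limit. Let $u=P_{t'}g$, with $t'>0$ fixed so that $\|u-g\|_1\le\eta$. Then $\E|\nabla u|\le2s$, and the Hermite tails of $u$ and $\nabla u$ decay uniformly along the sequence. By Lemma~\ref{lem:primitive}(4), there are a polynomial $G$ and finitely many orthonormal $\xi_i\in\bP_{c_i,0}$ with
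\[
\|u-G(\xi)\|_2+\|\nabla(u-G(\xi))\|_2\le\eta .
\]
Put $|\nabla G|_*=(\sum_ic_i(\partial_iG)^2)^{1/2}$. By the chain rule and Lemma~\ref{lem:primitive}(3), every orthonormal family $\xi'$ of primitives with degrees $c_i$ satisfies $\E|\nabla(G(\xi'))|=\E|\nabla G|_*(X)$, where $X$ is a standard Gaussian vector. Taking $\xi'=\xi$, we obtain
\begin{equation}\label{eq:G}
\E|\nabla G|_*(X)\le2s+\eta,\qquad\E\big||G(X)|-1\big|\le2\eta,\qquad\|G(X)\|_2\le1+\eta .
\end{equation}

\paragraph{Transferring the primitives.} Define a polynomial $w_c$ of degree $r$ by
\[
w_c(c\sin^2\varphi)=\frac{\sin((2r+1)\varphi)}{(2r+1)\sin\varphi}.
\]
Then $w_c(0)=1$, and $|w_c(j)|\le\min\{1,\sqrt c/r\}$ for $1\le j\le c$. Let $W$ and $W'$ act as $w_c(N_\perp)$ on $\bP_c$ and $\bP_c'$ respectively. They are self-adjoint contractions.

Since $w_c^2$ has degree $2r$, we have $\inr{Wp_i}{Wp_j}=\inr{W'p_i'}{W'p_j'}$. So there is a degree-preserving linear contraction $S$ that sends each $Wp_j$ to $W'p_j'$ and vanishes on the orthogonal complement of their span. Using $W\xi_i=\xi_i$, we get
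\begin{equation}\label{eq:transfer}
\inr{W'S\xi_i}{p_j'}=\inr{S\xi_i}{W'p_j'}=\inr{\xi_i}{Wp_j}=\inr{\xi_i}{p_j}.
\end{equation}
Write $W'S\xi_i=\alpha_i+\beta_i$, with $\alpha_i\in\bP'_{c_i,0}$ and $\beta_i\perp\bP'_{c_i,0}$. The Gram matrices of the families $\alpha$ and $\beta$ are block diagonal according to degree. The bounds on $w_c$ give
\[
\mathrm{Gram}(\alpha)+\mathrm{Gram}(\beta)\preceq I,\qquad\mathrm{Gram}(\beta)\preceq r^{-2}\,\mathrm{diag}(c_i).
\]
The spaces $\bP'_{c,0}$ are infinite-dimensional. So we can choose $\beta_i^*,\zeta_i\in\bP'_{c_i,0}$ such that the families $\beta^*$ and $\zeta$ are orthogonal to each other and to $\alpha$, $\beta$ and $p'$, and
\[
\mathrm{Gram}(\beta^*)=\mathrm{Gram}(\beta),\qquad\mathrm{Gram}(\zeta)=I-\mathrm{Gram}(\alpha)-\mathrm{Gram}(\beta).
\]
For each $\theta$, the family
\[
\xi^\theta=\alpha+\zeta+\beta\cos\theta+\beta^*\sin\theta
\]
consists of orthonormal primitives with degrees $c_i$. By~\eqref{eq:transfer}, $(p',\xi^0)$ has the same Gaussian limit law as $(p,\xi)$. Together with~\eqref{eq:H} and~\eqref{eq:G}, this gives
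\[
\inr{F'}{G(\xi^0)}\ge\rho_E(F)-O(\eta).
\]

\paragraph{Returning to $E'$.} The family $\xi^{\pi/2}$ is represented by functions in $\Junta_{E'}$. We compare it with $\xi^0$ by Pisier's rotation argument~\cite{Pisier}. The velocity $\beta^*\cos\theta-\beta\sin\theta$ is uncorrelated with $\xi^\theta$, and so is independent of it in the limit. Its covariance is $\mathrm{Gram}(\beta)$. Integrating over $\theta\in[0,\pi/2]$ gives
\[
\|G(\xi^{\pi/2})-G(\xi^0)\|_1\le\frac\pi2\sqrt{\frac2\pi}\cdot\frac{\E|\nabla G|_*(X)}r\le3\eps .
\]
Let $u'\in\Junta_{E'}$ be $G(\xi^{\pi/2})$ truncated to $[-1,1]$. Since $|F'|\le1$, the last two displays and~\eqref{eq:G} give
\[
\TV(u')\le2s+\eta,\qquad\E[1-|u'|]\le2\eta,\qquad\inr{F'}{u'}\ge\rho_E(F)-3\eps-O(\eta).
\]
Apply Lemma~\ref{lem:round} with $\delta=\eps$ to $u'$ and the $L$-Lipschitz function $\Avg_{E'}F'$. For small $\eta$ it yields $\rho_{E'}(F')\ge\rho_E(F)-4\eps-O(\eta)$, which is a contradiction. \qed

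\section{Proof of Theorem~\ref{thm:lower}}

Let $\ell=k-1$. Let $r\ge1$ be an integer, to be chosen of order $s/\eps$, and put $d=4r^2$.

\subsection{Two random fields}

\begin{lemma}\label{lem:moments}
There are distributions $\nu_0,\nu_1$ on $\{0,\dots,d\}$ with the same first $r$ moments, such that $\nu_0(0)=0$ and $\nu_1(0)\ge2/3$.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree at most $r$ with $|p|\le1$ on $\{1,\dots,d\}$, and let $M=\max_{[0,d]}|p|$. Markov's inequality for polynomials gives $|p'|\le2r^2M/d=M/2$ on $[0,d]$. Hence $M\le1+M/2$, and $|p(0)|\le2$. By the Hahn--Banach theorem, there is a signed measure $\lambda$ on $\{1,\dots,d\}$, of norm at most $2$, with $p(0)=\int p\,d\lambda$ for all $p$ of degree at most $r$. The positive and negative parts of $\delta_0-\lambda$ have the same mass, which is at most $3/2$. Normalize them to get $\nu_1$ and $\nu_0$.
\end{proof}

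Let $E\subset\R^{2\ell}$ have dimension $\ell$, and put $\varphi(x)=\Pi_Ex/\sqrt{\ell+|\Pi_Ex|^2}$. For $\nu\in\{\nu_0,\nu_1\}$ and a constant $b\ge1$, let $W$ be the centered Gaussian field on $\R^{2\ell}$ with covariance
\[
K_\nu(x,y)=\inr{\varphi(x)}{\varphi(y)}^{10}\sum_j\nu(j)\exp\Big(-\frac b\ell\big[(2d-j)|\Pi_E(x-y)|^2+j|\Pi_{E^\perp}(x-y)|^2\big]\Big).
\]
This kernel is smooth and positive semidefinite, so $W$ has smooth sample paths. The first factor serves only to make $W$ concentrated. Let $\sigma(v)=\E\,\sgn(v+\zeta)$ for a standard Gaussian $\zeta$, and put $\bar f=\sigma(\eta W)$.

\begin{lemma}\label{lem:field}
There are absolute constants $b,\eta,C_1,k_0>0$ and $\alpha\in(0,1)$ such that, for all $k\ge k_0$ and $r\ge1$, each of the following holds with probability at least $0.97$.
\begin{enumerate}
\item If $\nu=\nu_1$, some Boolean $g\in\Junta_E$ has $\TV(g)\le C_1r$ and $\inr g{\bar f}\ge0.85\alpha$.
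\item If $\nu=\nu_0$, every Boolean linear $k$-junta $g$ has $\inr g{\bar f}\le0.1\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $K_\nu(x,x)\le1$. The Jacobian of $\varphi$ has Frobenius norm at most $1$, so differentiating the kernel gives $\E|\nabla W(x)|^2\le4bd+100$. With probability $0.99$, therefore,
\begin{equation}\label{eq:grad}
\|\nabla W\|_2=O(\sqrt{bd}),\qquad\big\||x|\,|\nabla W|\big\|_2=O(\sqrt{b\ell d}).
\end{equation}
For independent Gaussians $x,y$, comparison with random unit vectors gives $\E\inr{\varphi(x)}{\varphi(y)}^{40}=O(\ell^{-20})$. Since $2d-j\ge d$, the Cauchy--Schwarz inequality yields
\[
\E K_\nu(x,y)^2\le O(\ell^{-10})\,(1+16bd/\ell)^{-\ell/4}=O(\ell^{-10}/d).
\]
So the covariance operator of $W$ on $L^2(\gamma)$ has norm $O(\ell^{-5}d^{-1/2})$. By Gaussian concentration, a functional of $W$ that is $1$-Lipschitz in $L^2$ deviates from its mean by a given constant with probability at most $\exp(-\Omega(\ell^5\sqrt d))$.

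If $\nu=\nu_1$, then $\Avg_EW(x)$ is Gaussian with variance at least $\frac23|\varphi(x)|^{20}$. So $\E\|\Avg_EW\|_1\ge2c_0$ for an absolute constant $c_0\in(0,1)$ that does not depend on $b$. For large $\ell$, with probability $0.99$ we have $\|\Avg_EW\|_1\ge c_0$.

If $\nu=\nu_0$, then $|K_\nu(x,y)|\le\exp(-b|x-y|^2/\ell)$. For any $k$-dimensional $E'\subset\R^{2\ell}$ and large $\ell$, it follows that
\[
\E\|\Avg_{E'}W\|_2^2\le(1+4b/\ell)^{-(\ell-1)/2}\le e^{-b}.
\]
Fix $b$ so that $e^{-b/2}\le c_0/100$. For an antisymmetric matrix $Z$, replacing $E'$ by $e^ZE'$ changes $\|\Avg_{E'}W\|_2$ by at most
\[
\|W\circ e^Z-W\|_2\le\|Z\|\cdot\big\||x|\,|\nabla W|\big\|_2 .
\]
Under~\eqref{eq:grad}, it therefore suffices to consider a fixed net of $\exp(O(\ell^2\log(\ell d)))$ subspaces. By a union bound, $\|\Avg_{E'}W\|_2\le c_0/20$ for all $E'$, except with a further probability of $0.01$.

Let $\kappa=\sqrt{2/\pi}$ and $\alpha=\kappa\eta c_0$. We have $|\sigma(v)-\kappa v|\le|v|^3$ and $\E|W(x)|^3\le2$. For a small constant $\eta$, with probability $0.99$,
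\[
\|\bar f-\kappa\eta W\|_1\le200\eta^3\le\alpha/20 .
\]
This proves part 2. For part 1, the function $h=\Avg_E\bar f$ has $\|h\|_1\ge0.95\alpha$, and $\TV(h)=O(r)$ by~\eqref{eq:grad}. By the coarea formula, there is $|\theta|\le\alpha/20$ such that $g=\sgn(h-\theta)$ has $\TV(g)=O(r)$. Also $\inr g{\bar f}=\inr gh\ge\|h\|_1-2|\theta|\ge0.85\alpha$.
\end{proof}

\subsection{The hard distributions}

Let $a=4\eps/\alpha$, and let $I\subset\R$ be a half-line of Gaussian measure $a$. Put $r=\lfloor s/(aC_1)\rfloor$. For small $\eps_0$ we have $a\le1/2$ and $r\ge1$, and $r=\Theta(s/\eps)$. On $\R\times\R^{2\ell}$, define $f^*(x_0,x)=\bar f(x)$ if $x_0\in I$, and $f^*=1$ otherwise.

In case 1 of Lemma~\ref{lem:field}, extend $g$ in the same way. The result is a Boolean linear $k$-junta with total variation at most $aC_1r+1\le2s$. So $\rho(f^*)\ge1-a+0.85\alpha a$. In case 2, note that fixing $x_0$ in a linear $k$-junta leaves a linear $k$-junta. So $\rho(f^*)\le1-a+0.1\alpha a$.

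To make the input Boolean, let $[x]$ be the point of a fine cubic grid nearest to $x$. Attach independent standard Gaussians $\zeta_v$ to the grid points $v$, and set
\[
f(x_0,x)=\sgn\big(\eta W([x])+\zeta_{[x]}\big)\ \text{ if }x_0\in I,\qquad f=1\ \text{ otherwise}.
\]
As the mesh tends to zero, $\inr{f-f^*}\psi\to0$ in probability for each bounded $\psi$. Indeed, given $W$, its mean tends to zero by continuity, and its variance is $O(\text{the largest measure of a cell})$. In a fixed dimension, the Boolean functions with $\TV\le2s$ form a totally bounded subset of $L^1$, by Fact~\ref{fact:tv}(1) and the Arzel\`a--Ascoli theorem. So for a fine enough grid, $|\rho(f)-\rho(f^*)|\le0.1\alpha a$ with probability $0.99$.

Let $\mathcal D_i$ be the law of $f$ when $\nu=\nu_i$ and $E$ is uniformly random. Put
\[
c_\ell=a(1-0.7\alpha)/2,\qquad c_u=a(1-0.2\alpha)/2=c_\ell+\eps .
\]
With probability at least $0.96$, a draw from $\mathcal D_1$ has distance less than $c_\ell$ from the class, and a draw from $\mathcal D_0$ has distance at least $c_u$. A tester must therefore distinguish $\mathcal D_1$ from $\mathcal D_0$ with advantage at least $1/4$.

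\subsection{Indistinguishability}

Fix distinct $x,y\in\R^{2\ell}$, and let
\[
u=\frac{b|x-y|^2}\ell,\qquad\beta=\frac{|\Pi_{E^\perp}(x-y)|^2-|\Pi_E(x-y)|^2}{|x-y|^2}\in[-1,1].
\]
The $j$th exponential in $K_\nu(x,y)$ equals $e^{-du}e^{(d-j)\beta u}$. Expand the second factor as a power series. By Lemma~\ref{lem:moments}, the terms of order at most $r$ cancel in $K_{\nu_1}-K_{\nu_0}$. Hence
\[
|K_{\nu_1}(x,y)-K_{\nu_0}(x,y)|\le2e^{-du}\sum_{i>r}\frac{(du|\beta|)^i}{i!}\le2|\beta|^{r+1}.
\]
For uniformly random $E$, the variable $(1+\beta)/2$ has the $\mathrm{Beta}(\ell/2,\ell/2)$ distribution. So
\[
\E\beta^{2r+2}=\prod_{i=1}^{r+1}\frac{2i-1}{\ell+2i-1}\le\B(\lfloor\ell/2\rfloor,r+1)^{-1}.
\]

Now fix the $q$ queries of a non-adaptive tester. Given $E$, the answers are a function of a centered Gaussian vector indexed by at most $q$ distinct grid points. Its covariance is $\Sigma_i=I+\eta^2K_{\nu_i}$, and the two covariances have the same diagonal. The statistical distance between two centered Gaussians is at most $\frac32\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\|_F$~\cite[Theorem 1.1]{DMR}. Since $\Sigma_0\succeq I$, averaging over $E$ bounds the tester's advantage by
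\[
3q\,\B(\lfloor\ell/2\rfloor,r+1)^{-1/2}.
\]
Thus $q\ge\frac1{12}\B(\lfloor\ell/2\rfloor,r+1)^{1/2}$. By submultiplicativity of $\B$ in each argument, this is at least $\B(k,s/\eps)^c$ for an absolute constant $c>0$ and all $k\ge k_0$. \qed

\end{document}
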